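\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Special Ulrich bundles on regular surfaces]{Special Ulrich bundles on regular surfaces\\ with possibly special polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

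\begin{abstract}
Casnati constructed special Ulrich bundles of rank $2$ on a regular surface $S$ with a non--special very ample divisor $h_S$, assuming that $|2K_S-h_S|$ is empty and $h_S^2+4\ge h_SK_S$. We weaken these hypotheses by deforming an unstable, obstructed bundle. The polarization may have speciality $1$, and even arbitrary speciality under a bound on the second plurigenus and a condition on non--reduced hyperplane sections. The system $|2K_S-h_S|$ may be large. The bundles are $\mu$--stable whenever $p_g(S)\ge1$. In particular, in speciality at most $1$, special Ulrich bundles exist as soon as $h_S^2>\frac65h_SK_S+4$.
\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic $0$. A {\sl surface} is a smooth, integral, projective scheme of dimension $2$. Let $\cO_S(h_S)$ be a very ample line bundle on a surface $S$. A vector bundle $\cE$ on $S$ is {\sl Ulrich} if $\cE(-h_S)$ and $\cE(-2h_S)$ have no cohomology. It is a {\sl special} Ulrich bundle if, in addition, it has rank $2$ and determinant $\cO_S(3h_S+K_S)$. Such bundles give Pfaffian expressions for the Chow form of $S$ (see \cite{ESW}).

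They need not exist. A general surface of degree at least $16$ in $\mathbb P^3$ has none \cite[Section 6]{ESW}, and Anghel \cite{An} has found polarized surfaces without Ulrich bundles of any rank. On the other hand, Ulrich bundles of rank $2$ exist for all large multiples of a given polarization \cite{CoH}. Thus one looks for effective conditions on $h_S$.

Assume $q(S)=0$. We call $h^1\big(S,\cO_S(h_S)\big)$ the {\sl speciality} of $h_S$, and we say that $h_S$ is {\sl non--special} if it vanishes. For non--special $h_S$, the case $p_g(S)=0$ is settled in \cite{Cs1}. For $p_g(S)\ge1$, Casnati \cite[Theorem 1.1]{Cs2}, extending the work of Faenzi \cite{Fa} on $K3$ surfaces, obtains special Ulrich bundles when
\begin{equation}\label{Casnati}
h^1\big(S,\cO_S(h_S)\big)=0,\qquad h^0\big(S,\cO_S(2K_S-h_S)\big)=0,\qquad h_S^2+4\ge h_SK_S.
\end{equation}
He proves that they can be chosen $\mu$--stable if $h_S^2>h_SK_S$ and the points lying on no smooth rational curve are dense. Lopez \cite{Lo} treats some irregular surfaces under analogous hypotheses, and Basu and Pal \cite{BP} consider canonical surfaces with Picard group $\mathbb ZK_S$. All the results of \cite{Cs1,Cs2,Lo} need non--speciality. Anghel and Chindea \cite{AC} have shown that the construction of \cite{Cs1} cannot work without it.

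To state our results, we set
$$
\ell:=\chi(\cO_S)+\chi(\cO_S(h_S))=\frac{h_S^2-h_SK_S}2+2\chi(\cO_S)
$$
and consider the following two conditions.
\begin{enumerate}
\item[(a)] $h^0\big(S,\cO_S(2K_S-h_S)\big)<\max\{p_g(S),1\}$.
\item[(b)] $h^0\big(S,\cO_S(2K_S-h_S)\big)<\ell$ and $h_S^2\ge h_SK_S$.
\end{enumerate}

\begin{theorem}\label{tMain}
Let $S$ be a surface with $q(S)=0$ and let $\cO_S(h_S)$ be a very ample line bundle with $h^1\big(S,\cO_S(h_S)\big)\le1$. Assume either {\rm(a)} or {\rm(b)}.

Then $S$ supports a special Ulrich bundle $\cE$ with $\dim\Ext^2_S(\cE,\cE)=p_g(S)$. If $p_g(S)\ge1$, then $\cE$ can be chosen $\mu$--stable, and the moduli space is smooth of dimension $h_S^2-K_S^2+5\chi(\cO_S)$ at $\cE$.
\end{theorem}

Case (a) contains \cite[Theorem 1.1]{Cs2}. It relaxes both vanishings in \eqref{Casnati}, and it removes the inequality and both extra assumptions for stability. Case (b) more than doubles the bound in (a).

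The next result allows arbitrary speciality. As usual, $P_2(S):=h^0\big(S,\cO_S(2K_S)\big)$.

\begin{theorem}\label{tSpecial}
Let $S$ be a surface with $q(S)=0$ and let $\cO_S(h_S)$ be a very ample line bundle with $P_2(S)<2\ell$. Assume either {\rm(a)} or {\rm(b)}, and also that
\begin{enumerate}
\item[$(*)$] the restriction $H^1\big(S,\cO_S(h_S)\big)\to H^1\big(D,\cO_D(h_S)\big)$ has rank at most $2$ for each effective divisor $D$ such that $2D$ is contained in a member of $|h_S|$.
\end{enumerate}
Then the conclusions of Theorem \ref{tMain} hold.
\end{theorem}

Condition $(*)$ is automatic if the speciality is at most $2$, or if all the members of $|h_S|$ are reduced. Example \ref{eK3} satisfies it with unbounded speciality. The remaining hypotheses can often be checked numerically.

\begin{corollary}\label{cNum}
Let $S$ be a surface with $q(S)=0$ and let $\cO_S(h_S)$ be very ample. If the speciality is at most $1$, the conclusions of Theorem \ref{tMain} hold in each of the following cases:
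\begin{enumerate}
\item $S$ is not of general type;
\item $h_S-K_S$ is effective, or $h_S=nK_S$ for some $n\ge1$;
\item $h_S^2>\frac65h_SK_S+4$;
\item $h_S^2\ge h_SK_S$ and a minimal model $S_{min}$ satisfies $K_{S_{min}}^2\le4\chi(\cO_S)-5$.
\end{enumerate}
For arbitrary speciality, they hold if $h_S^2\ge\frac32h_SK_S$ and $(*)$ is satisfied.
\end{corollary}

Two natural statements remain unproved. We do not know whether $(*)$ can be omitted. Nor can we delete the second condition of \eqref{Casnati} in all cases. By Corollary \ref{cNum}, the latter question now concerns only surfaces of general type with $h_SK_S-4\le h_S^2\le\frac65h_SK_S+4$.

The method of \cite{Fa,Cs2} starts from an extension of $\cI_Z(h_S)$ by $\cO_S(K_S)$ and removes its sections one at a time. We exchange the two line bundles and remove all the sections with a single deformation. Our starting bundle is obstructed, but the quadratic part of the obstruction consists of $r$ quadrics in $\mathbb P^r$, where $r=h^0\big(S,\cO_S(h_S)\big)$. The main observation is that a transverse common zero of these quadrics both integrates to a deformation and destroys every section.

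Deformations of unstable bundles on the plane were studied by Str\o mme \cite{St}. The idea of analysing an obstruction through the determinant of a $K_S$--valued endomorphism comes from the work of Donaldson and Zuo on generic smoothness (see also \cite{MS}).

Section \ref{sPrel} collects some preliminary facts. In Section \ref{sDef} we construct the starting bundle and reduce the theorems to transversality. In Section \ref{sQuad} we describe what happens if transversality fails, and in Section \ref{sProof} we rule this out. Section \ref{sEx} contains the proof of Corollary \ref{cNum} and some examples.

\section{Some preliminary facts}\label{sPrel}
From now on $q(S)=0$. We write $H^i(A)$ for $H^i\big(S,\cO_S(A)\big)$, and we set
\begin{gather*}
N:=K_S-h_S,\qquad T:=2K_S-h_S,\qquad p_g:=p_g(S),\\
r:=h^0(h_S),\qquad \iota:=h^1(h_S)=h^1(N),\qquad \varepsilon:=h^0(N),\qquad \tau:=h^0(T).
\end{gather*}
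Then
\begin{equation}\label{ell}
\ell=r+p_g+1+\varepsilon-\iota .
\end{equation}
If $A$ and $B$ are effective, the addition map $|A|\times|B|\to|A+B|$ is finite, hence
\begin{equation}\label{Hopf}
h^0(A)+h^0(B)\le h^0(A+B)+1.
\end{equation}

Until the end of Section \ref{sProof} we assume the hypotheses of Theorem \ref{tMain} or those of Theorem \ref{tSpecial}. In both cases $(*)$ holds and
\begin{equation}\label{basic}
p_g\le\ell,\qquad \tau<\ell.
\end{equation}
Indeed $\max\{p_g,1\}\le\ell$. This follows from \eqref{ell} if $\iota\le1$, and from $2p_g-1\le P_2(S)<2\ell$ otherwise.

Let $W\subseteq S$ be a general set of $\ell$ points and $A$ a fixed divisor. Every subset of $W$ with at most $h^0(A)$ points imposes independent conditions on $|A|$. We use this for $K_S$, for $T$, and for the effective classes $h_S-2D$ with $D\ge0$. There are finitely many such classes, since $q(S)=0$.

A general double point imposes at least two conditions on a space of sections of dimension at least $2$, because a non--constant rational function has non--zero differential. Thus
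\begin{equation}\label{double}
P_2(S)<2\ell\quad\Longrightarrow\quad H^0\big(\cI_W^2(2K_S)\big)=0.
\end{equation}

Let $D>0$ be a divisor such that $h_S-2D$ is effective, with equation $\gamma\in H^0(D)$. We set
$$
n_1:=h^0(D),\quad n_2:=h^0(N+D),\quad n_3:=h^0(h_S-D),\quad n_4:=h^0(K_S-D),
$$
and we denote by $\iota_D$ the rank of the map in $(*)$. By Serre duality, $\iota_D$ is the dimension of the kernel of $\gamma\colon H^1(N)\to H^1(N+D)$.

\begin{lemma}\label{lIneq}
For each such $D$ we have $n_1+n_2+n_3+n_4+\iota_D\le r+p_g+1+\varepsilon$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{half}
n_1+n_3+\iota_D\le r+1.
\end{equation}
If not, then $\iota_D>0$ by \eqref{Hopf}, and $n_1+n_3\ge r$ by $(*)$. The image of $|D|\times|h_S-D|$ in $|h_S|$ consists of singular curves and has codimension at most $1$. Hence it is the dual variety of $S$, and this is a hypersurface. By biduality its general member has an ordinary node as its only singularity, so $D(h_S-D)=1$. The Hodge index theorem gives $D^2\le(Dh_S)^2/h_S^2\le Dh_S/2$, whence $Dh_S\le2$. Thus $D$ is a line, a smooth conic or a sum of two possibly equal lines. In each case $H^1\big(\cO_D(h_S)\big)=0$, contradicting $\iota_D>0$.

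If $n_2=0$, the lemma follows from \eqref{half} and $n_4\le p_g$. Let $n_2>0$. Then $K_S-D=(N+D)+(h_S-2D)$ and $T=(N+D)+(K_S-D)$ are effective. In case (a), Inequality \eqref{Hopf} gives $n_2+n_4\le\tau+1\le p_g$, and we use \eqref{half} again. In case (b), it gives $n_1+n_4\le p_g+1$ and $n_2+n_3\le p_g+1$. Since $2p_g+2\le\ell$ and $\iota_D\le\iota$, we conclude by \eqref{ell}.
\end{proof}

\section{The starting bundle and its deformations}\label{sDef}

\begin{construction}\label{conG}
Let $W$ be a general set of $\ell$ points. By \eqref{basic},
\begin{equation}\label{van}
H^0\big(\cI_W(K_S)\big)=H^0\big(\cI_W(T)\big)=0,
\end{equation}
and no member of $|T|$ contains $\ell-1$ points of $W$. So $W$ has the Cayley--Bacharach property with respect to $T=K_S+N$. By \cite[Theorem 5.1.1]{HL}, a general class $c\in\Ext^1_S\big(\cI_W(N),\cO_S\big)$ defines a vector bundle $\cG$ of rank $2$, with
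\begin{equation}\label{seqG}
0\longrightarrow\cO_S\overset{s}\longrightarrow\cG\overset{s\wedge}\longrightarrow\cI_W(N)\longrightarrow0.
\end{equation}
Via Serre duality we identify $c$ with the connecting map $H^1\big(\cI_W(T)\big)\to H^2(K_S)=k$.
\end{construction}

Let $\ad\cG$ be the bundle of traceless endomorphisms of $\cG$. We have $\cG^\vee(K_S)\cong\cG(h_S)$ and $\ad\cG(K_S)\cong\Sym^2\cG(h_S)$. The cup product gives a symmetric pairing
$$
H^1(\cG)\times H^1(\cG)\longrightarrow H^2(N)=H^0(h_S)^\vee,\qquad(e,e')\mapsto e\wedge e'.
$$

\begin{lemma}\label{lG}
The following assertions hold.
\begin{enumerate}
\item $H^0\big(\cG(h_S)\big)=H^0(h_S)s$ and $H^0\big(\Sym^2\cG(h_S)\big)=H^0(h_S)s^2$.
\item $\chi(\cG)=0$ and $h^1(\cG)=r+1$.
\item The map $H^1(\ad\cG)\to H^1(\cG)$, $\xi\mapsto\xi s$, is surjective.
\item Under the isomorphism $H^2(\ad\cG)\cong H^0(h_S)^\vee$ given by {\rm(1)}, the bracket $[\xi,\xi']=\xi\cup\xi'+\xi'\cup\xi$ corresponds to $-2\,\xi s\wedge\xi's$.
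\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from \eqref{van}, \eqref{seqG} and the exact sequence
$$
0\longrightarrow\cG(h_S)\overset{s}\longrightarrow\Sym^2\cG(h_S)\longrightarrow\cI_W^2(T)\longrightarrow0.
$$
This sequence also shows that $H^1\big(\cG(h_S)\big)\to H^1\big(\Sym^2\cG(h_S)\big)$ is injective, which is the Serre dual of (3).

We have $\chi(\cG)=\chi(\cO_S)+\chi(\cO_S(N))-\ell=0$. Moreover $h^0(\cG)=1$ by \eqref{van}, and $h^2(\cG)=h^0\big(\cG(h_S)\big)=r$. This proves (2).

Finally, for $f\in H^0(h_S)$ the section $fs^2$ is the endomorphism $\psi_f\colon g\mapsto f(s\wedge g)s$. Local traceless endomorphisms $\xi,\xi'$ satisfy $\operatorname{tr}(\psi_f\xi\xi')=f\,s\wedge\xi\xi's=-f\,\xi s\wedge\xi's$, whence (4).
\end{proof}

\begin{proposition}\label{pDef}
Assume that there are no non--zero $e\in H^1(\cG)$ and $f\in H^0(h_S)$ such that
\begin{equation}\label{bad}
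e\wedge e=0\ \text{ in }H^2(N),\qquad fe=0\ \text{ in }H^1\big(\cG(h_S)\big).
\end{equation}
Then the conclusions of Theorem \ref{tMain} hold.
\end{proposition}
\begin{proof}
The equation $e\wedge e=0$ consists of $r$ quadratic forms in $r+1$ variables, so it has a solution $e\ne0$. By hypothesis $f\mapsto fe$ is injective. Dually, $e'\mapsto e\wedge e'$ maps $H^1(\cG)$ onto $H^2(N)$. Choose $\xi\in H^1(\ad\cG)$ with $\xi s=e$. By Lemma \ref{lG}, $[\xi,\xi]=0$ and $[\xi,\cdot\,]\colon H^1(\ad\cG)\to H^2(\ad\cG)$ is surjective.

Consider deformations of $\cG$ with fixed determinant. Since $[\xi,\xi]=0$, the first order deformation $\xi$ extends to $k[y]/(y^3)$. Suppose it has been extended to $k[y]/(y^{n+1})$ with $n\ge2$. Changing the term of order $n$ by $\xi'\in H^1(\ad\cG)$ changes the next obstruction by $[\xi,\xi']$, so we can make this obstruction vanish. By induction and Grothendieck's existence theorem, we obtain a vector bundle on $S\times\operatorname{Spec}k[[y]]$ which extends $\xi$. Let $\cG'$ be its geometric generic fibre.

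If $H^0\big(\cG'(h_S)\big)\ne0$, there is a section over $k[[y]]$ with non--zero reduction $fs$. The obstruction to lifting $fs$ to first order is $\xi(fs)=fe\ne0$, a contradiction. Hence $h^2(\cG')=h^0\big(\cG'(h_S)\big)=0$, and also $h^0(\cG')=0$. Since $\chi(\cG')=0$, both $\cG'$ and its Serre dual $\cG'(h_S)$ have no cohomology. Thus $\cG'(2h_S)$ is a special Ulrich bundle.

Similarly, a non--zero section of $\ad\cG'(K_S)$ would give $f\ne0$ with $[\xi,\psi_f]=0$ in $H^1\big(\ad\cG(K_S)\big)$. Then $\psi_f$ would annihilate the image of $[\xi,\cdot\,]$, which is impossible. So $H^2(\ad\cG')=0$.

Let $p_g\ge1$. An Ulrich bundle of rank $2$ which is not $\mu$--stable is an extension of Ulrich line bundles \cite[Theorem 2.9]{CH}. In that case $\cG'$ would contain a line bundle $\cO_S(A)$ such that $A$ and $N-A$ have no cohomology. Since $q(S)=0$, this line bundle is defined over $k$, and by semicontinuity there is a non--zero map $\cO_S(A)\to\cG$. It factors through $\cO_S$, because $h^0(N-A)=0$. Then $-A$ is effective and $h^2(A)=h^0(K_S-A)\ge p_g\ge1$, a contradiction. Thus $\cG'$ is $\mu$--stable.

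The bundle $\cG'(2h_S)$ is defined over a finitely generated $k$--algebra, and the above properties are open. Specializing to a general closed point gives $\cE$. When $\cE$ is $\mu$--stable, the vanishing of $H^2(\ad\cE)$ implies that the moduli space is smooth at $\cE$ \cite[Section 4.5]{HL}. Its dimension there is $4\ell-N^2-3\chi(\cO_S)=h_S^2-K_S^2+5\chi(\cO_S)$.
\end{proof}

\section{The quadrics}\label{sQuad}
We now make explicit the dependence of the quadrics $e\wedge e$ on $(W,c)$, in order to apply an argument of Bertini type.

Fix a finite affine cover $\{U_i\}_{i\ge0}$ of $S$, with $\cO_S(h_S)$ and $\cO_S(K_S)$ trivialized on $U_0$. We take $W\subseteq U_0$ and regard it as an ordered set. We denote the \v Cech differential by $\delta$. For $A=N,T$ we identify $H^1(A)$ with a fixed vector space of representing cocycles.

Let $z$ be a $1$--cocycle of $\cO_S(A)$ and $a=(a_w)\in k^W$. Choose a $0$--cochain $b$ with $b_i(w)=a_w+z_{0i}(w)$ for $w\in W\cap U_i$. Then $z-\delta b$ vanishes on $W$, and we denote its class in $H^1\big(\cI_W(A)\big)$ by $[z,a]$. For each $0$--cochain $b'$ we have
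$$
[z+\delta b',\,a+b'_0|_W]=[z,a].
$$
Every class has the form $[z,a]$ with $z\in H^1(A)$, and such a class vanishes exactly when $z=0$ and $a\in H^0(A)|_W$. Therefore
$$
c[z,a]=c_\infty(z)-\sum_{w\in W}c_wa_w\qquad(z\in H^1(T)),
$$
where $c_\infty\in H^1(T)^\vee$ and the scalars $c_w$ are subject only to
\begin{equation}\label{rel}
\sum_wc_wt(w)=0\qquad\text{for all }t\in H^0(T).
\end{equation}
These $\tau$ equations are independent by \eqref{van}. So the general pairs $(W,c)$ form a smooth irreducible variety $\cB$ with
$$
\dim\cB=3\ell-\tau+h^1(T).
$$
By the Cayley--Bacharach property we may assume that every $c_w$ is non--zero on $\cB$.

For $\eta\in H^1(N)$, let $V_\eta$ be the vector space of triples $\varphi=(f,\sigma,t)$, where $f\in H^0(h_S)$ and $\sigma,t$ are $0$--cochains of $\cO_S(K_S)$ and $\cO_S(T)$, such that
$$
\delta\sigma=f\eta,\qquad \zeta(\varphi):=\{\eta_{ij}(\sigma_i+\sigma_j)\}-\delta t\in H^1(T).
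$$
Since $H^1(K_S)=0$, the first equation can be solved for every $f$, uniquely up to $H^0(K_S)$. It implies that $\{\eta_{ij}(\sigma_i+\sigma_j)\}$ is a cocycle, so $t$ exists and is unique up to $H^0(T)$. Thus the spaces $V_\eta$ form a vector bundle $\cV$ of rank $r+p_g+\tau$ over $H^1(N)$, and each of them contains $H^0(T)$.

For $x\in U_0$ and $v\in k$ we set
$$
\varphi(x,v):=f(x)v^2-2\sigma_0(x)v+t_0(x).
$$
We then define a function of $(W,c,\eta,\varphi,a)\in\cB\times\cV\times k^\ell$ by
\begin{equation}\label{Phi}
\Phi:=c_\infty\big(\zeta(\varphi)\big)+\sum_wc_w\varphi(w,a_w).
\end{equation}

Since $q(S)=0$, Sequence \eqref{seqG} identifies $H^1(\cG)$ with the space of classes $\alpha\in H^1\big(\cI_W(N)\big)$ such that $c(\omega\alpha)=0$ for all $\omega\in H^0(K_S)$.

\begin{lemma}\label{lPhi}
Let $\alpha=[\eta,a]$ and $\varphi=(f,\sigma,t)\in V_\eta$.
\begin{enumerate}
\item If $f=0$, so that $\sigma\in H^0(K_S)$, then $\Phi=2c(\sigma\alpha)$.
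\item If $\alpha$ corresponds to $e\in H^1(\cG)$, then $\Phi=-\langle f,e\wedge e\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $\alpha$ by the cocycle $\eta-\delta b$ as above, and put $\tilde\sigma:=\sigma-fb$. Then $\tilde\sigma_j-\tilde\sigma_i=f\alpha_{ij}$, and
$$
m_{ij}:=\alpha_{ij}(\tilde\sigma_i+\tilde\sigma_j)=\eta_{ij}(\sigma_i+\sigma_j)-\delta(2b\sigma-fb^2)_{ij}.
$$
So $m$ is a cocycle of $\cI_W(T)$ with class $[\zeta(\varphi),(-\varphi(w,a_w))_w]$. Hence $\Phi=c(m)$, which gives (1).

For (2), lift $\{\alpha_{ij}\}$ to a cocycle $\{e_{ij}\}$ of $\cG$. The cochain $e_{ij}(\tilde\sigma_i+\tilde\sigma_j)$ lifts $m$ to $\cG(K_S)$, and its coboundary is
$$
f\big((s\wedge e_{ij})e_{jk}-(s\wedge e_{jk})e_{ij}\big)=-f\,(e_{ij}\wedge e_{jk})\,s .
$$
Since $c$ is the connecting map, (2) follows.
\end{proof}

\begin{proposition}\label{pCrit}
Assume that \eqref{bad} has a solution with $e\ne0$ and $f\ne0$ for every $(W,c)\in\cB$. Then for general $(W,c)$ there are $\eta$, $a$ and $\varphi=(f,\sigma,t)\in V_\eta$, with $[\eta,a]\ne0$ and $f\ne0$, such that:
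\begin{enumerate}
\item[(i)] $\Phi(W,c,\eta,\varphi',a)=0$ for all $\varphi'\in V_\eta$;
\item[(ii)] $\zeta(\varphi)=0$, and the function $\varphi(x,v)$ vanishes together with its differential at each point $(w,a_w)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $(W,c)$ and a solution $(e,f)$. Write $e=[\eta,a]$ and complete $f$ to an element $\varphi\in V_\eta$. Then (i) holds by Lemma \ref{lPhi}.

Keep $f$ fixed. By \eqref{rel}, $\Phi$ does not depend on the choice of $t$. So it defines a quadratic form $Q$ on the vector space of triples $(\eta',\sigma',a')$ with $\delta\sigma'=f\eta'$. By Lemma \ref{lPhi}(1),
$$
Q(\eta',\sigma'+\omega,a')=Q(\eta',\sigma',a')+2c\big(\omega[\eta',a']\big)\qquad(\omega\in H^0(K_S)).
$$
On the common kernel of the linear forms $c\big(\omega[\eta',a']\big)$ we have $Q=-\langle f,e'\wedge e'\rangle$, where $e'=[\eta',a']$. This restriction has zero differential at $(\eta,\sigma,a)$, because $fe=0$. Hence the differential of $Q$ at $(\eta,\sigma,a)$ equals $2c\big(\omega[\,\cdot\,,\cdot\,]\big)$ for some $\omega$. It becomes zero after we replace $\sigma$ with $\sigma-\omega$ and adjust $t$. Together with (i), this shows that all the derivatives of $\Phi$ along $\cV\times k^\ell$ vanish at our point.

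Let $C\subseteq\cB\times\cV\times k^\ell$ be the reduced locus where these derivatives vanish, $f\ne0$ and $[\eta,a]\ne0$. We have shown that $C$ dominates $\cB$. Since $\Phi$ is linear in $\varphi$, condition (i) holds on $C$, and in particular $\Phi|_C=0$. By generic smoothness, the tangent space at a general point of a dominating component of $C$ surjects onto that of $\cB$. At such a point the derivatives of $\Phi$ along $\cB$ must vanish too.

The derivative with respect to $c_\infty$ gives $\zeta(\varphi)=0$. Since $\cB$ is cut out transversally by \eqref{rel}, there is a Lagrange multiplier $t'\in H^0(T)$ such that
$$
\sum_wc_w\big(\varphi(w,a_w)-t'(w)\big)
$$
has zero derivatives in all the unconstrained variables $w$ and $c_w$. Its derivatives in the variables $a_w$ are already known to vanish. Replace $t$ with $t-t'$. As each $c_w$ is non--zero, we obtain (ii).
\end{proof}

\section{The proof of Theorems \ref{tMain} and \ref{tSpecial}}\label{sProof}
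By Proposition \ref{pDef}, it suffices to find one pair $(W,c)\in\cB$ for which \eqref{bad} has no solution with $e,f\ne0$. Suppose there is none. Then the locus $Y$ of tuples $(W,c,\eta,\varphi,a)$ as in Proposition \ref{pCrit} dominates $\cB$. We derive a contradiction.

On $Y$ we have $\zeta(\varphi)=0$, so $\sigma_j^2-\sigma_i^2=f(t_j-t_i)$. Thus
$$
\Delta:=\sigma_i^2-ft_i
$$
is a global section of $\cO_S(2K_S)$. On $U_0$ we have $\Delta=(\sigma_0-a_wf)^2-f\varphi(\,\cdot\,,a_w)$. By (ii), $\sigma_0-a_wf$ vanishes at $w$ and $\varphi(\,\cdot\,,a_w)$ vanishes there to order $2$. Hence $\Delta\in H^0\big(\cI_W^2(2K_S)\big)$.

\medbreak\noindent{\it Step 1: the locus $\Delta\ne0$ does not dominate $\cB$.}
If $P_2(S)<2\ell$, this is \eqref{double}. Let $\iota\le1$, and suppose that $Y_1$ is a dominating component of this locus. It is stable under the action of $(k^*)^2$ given by
$$
(\eta,f,\sigma,t,a)\mapsto(\mu\eta,\ \lambda f,\ \lambda\mu\sigma,\ \lambda\mu^2t,\ \mu a).
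$$
The orbits of the pairs $(\eta,\varphi)$ have dimension $2$, because $f\ne0$ and $(\sigma,t)\ne0$. So the triples $(W,\eta,\varphi)$ coming from $Y_1$ form a family of dimension at least $2\ell+2$. For fixed $(\eta,\varphi)$, the set $W$ lies on the curve $\Delta=0$ and depends on at most $\ell$ parameters. Hence, for some $\eta$, the elements $\varphi$ coming from $Y_1$ form a subset of $V_\eta$ of dimension at least $\ell+2-\iota$.

Now differentiate the identities $\varphi(w,a_w)=0$ with $\eta$ fixed, as in Terracini's lemma. By (ii) and generic smoothness, each tangent vector $\varphi'$ at a general point of this subset satisfies $\varphi'(w,a_w)=0$ for all $w$. By \eqref{van}, the space of such $\varphi'$ meets $H^0(T)\subseteq V_\eta$ trivially. Therefore
$$
\ell+2-\iota\le r+p_g\le\ell-1+\iota,
$$
which contradicts $\iota\le1$.

\medbreak\noindent{\it Step 2: the points of $Y$ with $\Delta=0$.}
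The rational sections $\sigma_i/f$ of $\cO_S(N)$ differ by the regular sections $\eta_{ij}$. So they have a common polar divisor $D\ge0$, with equation $\gamma$. Put $u_i:=\gamma\sigma_i/f$. Then $u$ is a $0$--cochain of $\cO_S(N+D)$ with $\delta u=\gamma\eta$, and $u_i$ is coprime to $\gamma$. Since $t_i=fu_i^2/\gamma^2$ is regular, we have $f=\rho\gamma^2$ with $0\ne\rho\in H^0(h_S-2D)$. Thus $\varphi(x,v)=\rho\,(\gamma v-u_0)^2$.

For each $\rho'\in H^0(h_S-2D)$, the triple $(\rho'\gamma^2,\rho'\gamma u,\rho'u^2)$ lies in $V_\eta$ and has $\zeta=0$. So (i) gives
$$
\sum_wc_w\rho'(w)\big(\gamma(w)a_w-u_0(w)\big)^2=0.
$$
By (ii), the points $w$ with $\gamma(w)a_w\ne u_0(w)$ are zeros of $\rho$. As $W$ is general, there are fewer than $h^0(h_S-2D)$ of them, and they impose independent conditions on $|h_S-2D|$. The above relation shows that there are none, that is,
\begin{equation}\label{graph}
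\gamma(w)a_w=u_0(w)\qquad\text{for all }w\in W.
\end{equation}
If $D=0$, we can take $\gamma=1$, and then $[\eta,a]=[\delta u,u_0|_W]=0$, which is excluded. Hence $D>0$.

\medbreak\noindent{\it Step 3: a curve singular along $W$.}
There are finitely many possibilities for the class of $D$, for $\iota_D$, and for the set of indices of the points of $W$ lying on $D$. By Steps 1 and 2, for one such choice the tuples $(W,c,a,\gamma,u)$ with $\gamma,u$ coprime and $\eta:=\delta u/\gamma\in H^1(N)$, satisfying (i) and \eqref{graph}, dominate $\cB$. Let $X$ be a dominating component of their locus. Let $n$ be the number of points of $W\cap D$, and put $W':=W\setminus D$. By \eqref{graph}, $W\cap D$ lies in the finite set $\gamma=u_0=0$.

By Lemma \ref{lPhi}, condition (i) says that $e=[\eta,a]$ lies in $H^1(\cG)$ and that $e\wedge e=0$. So $X$ is stable under the transformations
$$
(\gamma,u,a)\mapsto\big(\lambda\gamma,\ \lambda(\mu u+\gamma b),\ \mu a+b|_W\big),\qquad\lambda,\mu\in k^*,\quad b\in H^0(N).
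$$
They act freely, because $\gamma$ does not divide $u$. Hence $\dim X\ge\dim\cB+2+\varepsilon$.

Take a point of $X$. Fix its pair $(\gamma,u)$, and also $w,c_w,a_w$ for $w\in W\cap D$. These data depend on at most $n_1+n_2+\iota_D+2n$ parameters. The remaining data are $c_\infty$ and $(w,c_w)_{w\in W'}$, because $a_w=u_0(w)/\gamma(w)$ on $W'$. They lie in the smooth variety
$$
M:=H^1(T)^\vee\times\big((U_0\setminus D)\times k\big)^{\ell-n}.
$$
At our point, the corresponding fibre of $X$ has codimension in $M$ at most
$$
\tau-2-\varepsilon+n_1+n_2+\iota_D-n\ \le\ \dim V_\eta-n_3-n_4-1,
$$
by Lemma \ref{lIneq}. Formula \eqref{Phi} defines a morphism $M\to V_\eta^\vee$, which vanishes on this fibre by (i). So the annihilator $R\subseteq V_\eta$ of the image of its differential satisfies
\begin{equation}\label{R}
\dim R>n_3+n_4.
\end{equation}
Explicitly, $R$ consists of the $\varphi'$ such that $\zeta(\varphi')=0$ and the function $\varphi'(x,u_0(x)/\gamma(x))$ vanishes to order $2$ along $W'$.

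For $\varphi'=(f',\sigma',t')\in V_\eta$ with $\zeta(\varphi')=0$, put
$$
\Theta(\varphi'):=f'u_i^2-2\gamma\sigma'_iu_i+\gamma^2t'_i.
$$
These local sections glue to an element of $H^0(T+2D)$. Indeed $u_j^2-u_i^2=\gamma\eta_{ij}(u_i+u_j)$, $t'_j-t'_i=\eta_{ij}(\sigma'_i+\sigma'_j)$, and
$$
2(\sigma'_ju_j-\sigma'_iu_i)=f'\eta_{ij}(u_i+u_j)+\gamma\eta_{ij}(\sigma'_i+\sigma'_j).
$$
If $\Theta(\varphi')=0$, then $\gamma$ divides $f'$. If also $f'=0$, then $\sigma'\in H^0(K_S)$ and $2\sigma'u=\gamma t'$, so $\gamma$ divides $\sigma'$, and $\sigma'$ determines $t'$. Hence $\dim\ker\Theta\le n_3+n_4$.

By \eqref{R}, there is a non--zero $\theta\in\Theta(R)$. It vanishes to order $2$ along $W'$. It also does so along $W\cap D$, since it lies in the ideal $(\gamma,u_0)^2$. Thus
$$
0\ne\theta\in\operatorname{im}\Theta\cap H^0\big(\cI_W^2(T+2D)\big).
$$
For $0\ne\rho\in H^0(h_S-2D)$ we get $0\ne\rho\theta\in H^0\big(\cI_W^2(2K_S)\big)$. If $P_2(S)<2\ell$, this contradicts \eqref{double}, and Theorem \ref{tSpecial} is proved.

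\medbreak\noindent{\it Step 4: the case $\iota\le1$.}
By Step 3, there is an irreducible family of tuples $(W,\gamma,u,\theta)$ as above which dominates $S^\ell$. We can rescale $(\gamma,u)$ and $\theta$ independently, so we may take it of dimension at least $2\ell+2$. For fixed $(\gamma,u,\theta)$, the set $W$ depends on at most $\ell-n$ parameters. So the triples $(\gamma,u,\theta)$ form a family of dimension at least $\ell+n+2$.

We now bound this dimension from above. The class $\eta$ depends on at most $\iota$ parameters. For a general $\eta$ occurring in the family, $(\gamma,u)$ lies in the vector space $J$ of pairs $(\gamma',u')$ with $\gamma'\in H^0(D)$ and $\delta u'=\gamma'\eta$. Fix $(\gamma,u)$ too. The map
$$
(\gamma',u')\mapsto\Big(\rho\gamma\gamma',\ \tfrac12\rho(\gamma u'+\gamma'u),\ \rho uu'\Big)
$$
embeds $J$ in $\ker\Theta$, so $\dim\operatorname{im}\Theta\le r+p_g+\tau-\dim J$.

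As in Step 1, the tangent vectors at a general point of the family of sections $\theta$ vanish on $W'$. The space $\operatorname{im}\Theta$ contains $\gamma^2H^0(T)$, on which $W'$ imposes $\min\{\tau,\ell-n\}\ge\tau-n$ conditions. So $\theta$ depends on at most $r+p_g+n-\dim J$ parameters. Adding up, we obtain
$$
\ell+n+2\le\iota+r+p_g+n\le\ell+n-1+2\iota.
$$
This contradicts $\iota\le1$, and Theorem \ref{tMain} is proved.\qed

\section{Numerical criteria and examples}\label{sEx}
Let $S$ be of general type, with minimal model $\pi\colon S\to S_{min}$. Put $P:=\pi^*K_{S_{min}}$. We recall from \cite[Chapter VII]{BHPV} that $P^2\le9\chi(\cO_S)$ and $P_2(S)=P^2+\chi(\cO_S)$.

\begin{lemma}\label{lNum}
Let $S$ be a regular surface of general type with $h_S^2\ge\lambda h_SK_S$, where $\lambda\ge1$. Then $h_SK_S\ge\lambda P^2$. If moreover $\lambda\le4/3$, then $\tau\le\frac12(2-\lambda)^2P^2+2$.
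\end{lemma}
\begin{proof}
We have $h_SK_S\ge h_SP>0$ and, by the Hodge index theorem, $(h_SP)^2\ge h_S^2P^2\ge\lambda(h_SP)P^2$. Thus $h_SP\ge\lambda P^2$, which proves the first assertion.

Let $\tau\ge2$ and let $L$ be the moving part of $|T|$. Then $LP\le TP\le(2-\lambda)P^2$, hence $L^2\le(2-\lambda)^2P^2$.

Suppose that $|L|$ maps $S$ onto a surface in $\mathbb P^{\tau-1}$. The image has degree at least $\tau-2$. If the map is birational, the image is not ruled, so its degree is at least $2\tau-4$ \cite[Lemme 1.4]{Be}. In either case $L^2\ge2\tau-4$, and the bound follows.

Otherwise $L=(\tau-1)\Gamma$, where $\Gamma$ is a general member of a rational pencil of irreducible curves. Its geometric genus is at least $2$, so $h_S\Gamma\ge4$. The divisor $\Gamma':=\pi^*\pi_*\Gamma\ge\Gamma$ is nef, and
$$
2P\Gamma=(h_S+T)\Gamma'\ge h_S\Gamma+\Gamma'^2.
$$
If $P\Gamma\le2$, then $P\Gamma=2$, $h_S\Gamma=4$ and $\Gamma'^2=0$. So $\Gamma=\Gamma'$ would be a smooth curve of genus $2$ and degree $4$, which does not exist. Hence $P\Gamma\ge3$, and
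$\tau-1\le\frac13(2-\lambda)P^2\le\frac12(2-\lambda)^2P^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cNum}]
If $S$ is not of general type, then $K_S$ is not big, so $\tau=0$ and (a) holds. This proves (1). In cases (2), (3) and (4) we may therefore assume that $S$ is of general type. Then $h_S^2\ge h_SK_S$, so $\ell\ge2\chi(\cO_S)$, and we check (b).

In case (2) we have $\tau\le\max\{p_g,1\}<\ell$. In case (3), Lemma \ref{lNum} with $\lambda=6/5$ gives
$$
\ell>\tfrac1{10}h_SK_S+2+2\chi(\cO_S)\ge\big(\tfrac3{25}+\tfrac29\big)P^2+2>\tfrac8{25}P^2+2\ge\tau.
$$
In case (4), the same lemma with $\lambda=1$ gives $\tau\le\frac12P^2+2<2\chi(\cO_S)$.

Finally, let $h_S^2\ge\frac32h_SK_S$. Again $h_S^2\ge h_SK_S$ and $\ell\ge2\chi(\cO_S)$. By Theorem \ref{tSpecial}, we must check that $\tau<\ell$ and $P_2(S)<2\ell$. This is clear if $\kappa(S)\le0$.

If $\kappa(S)=2$, Lemma \ref{lNum} with $\lambda=3/2$ gives $2\ell\ge\frac34P^2+4\chi(\cO_S)>P_2(S)$. With $\lambda=4/3$ it gives $\tau\le\frac29P^2+2<\ell$.

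If $\kappa(S)=1$, the moving part of $|2K_S|$ is $(P_2(S)-1)F$, where $F$ is a fibre of the elliptic fibration over $\mathbb P^1$. If $h_SF\ge4$, then $P_2(S)\le\frac12h_SK_S+1<2\ell$. If $h_SF=3$, a multiple fibre would be supported on a line of arithmetic genus $1$, so there are none. The canonical bundle formula then gives $P_2(S)=2\chi(\cO_S)-3<2\ell$.
\end{proof}

\begin{example}
Corollary \ref{cNum}(2) applies to all canonically and bicanonically embedded regular surfaces. These are the cases left open in \cite[Example 6.2]{Cs2}.

The non--special surfaces in $\mathbb P^4$ left open in \cite[Examples 8.4 and 8.5]{Cs2} are covered as well. Those of degree $10$ have $\tau=1$ and $p_g\in\{2,3\}$, so they satisfy (a). The one of degree $11$, if it exists, is minimal with $h_SK_S=9$, $K_S^2=7$ and $\chi(\cO_S)=4$, so Corollary \ref{cNum}(4) applies.
\end{example}

\begin{example}\label{eK3}
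Let $k=\mathbb C$, and let $\Sigma$ be a $K3$ surface whose Picard group is generated by a very ample class $A$, with $A^2=2g-2$. Let $S\subseteq\Sigma\times\mathbb P^1$ be the blow up of the base points of a general pencil in $|2A|$, and let $\Gamma$ be a general fibre of $S\to\mathbb P^1$. Then $h_S:=A+\Gamma$ is very ample, with $h_S^2=5A^2$ and $h_SK_S=4A^2$. Moreover $\tau=0$, $P_2(S)=1$ and $\ell=g+3$.

The divisor $N+\Gamma=K_S-A$ has $h^0=h^1=0$. Hence
$$
H^1(N)\cong H^0\big(\cO_\Gamma(K_S-A)\big)\cong H^0\big(\cO_\Gamma(A)\big),
$$
and the speciality is $g+1$.

Let $D\ge0$ be such that $h_S-2D$ is effective. Its image in $\Sigma$ has class $jA$ with $j\le1$, so $h^0(K_S-A+D)\le1$. Multiplication by $\gamma$ on $\Gamma$ embeds the kernel of $H^1(N)\to H^1(N+D)$ in the image of $H^0(K_S-A+D)$. Thus $\iota_D\le1$ and $(*)$ holds. By Theorem \ref{tSpecial}, $S$ supports $\mu$--stable special Ulrich bundles.
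\end{example}

\begin{remark}
In the situation of either theorem, let $p_g\ge1$ and $h_S^2\ge h_SK_S$. Then $K_S^2\le h_S^2$ by the Hodge index theorem, so $\dim\Ext^1_S(\cE,\cE)\ge10$. By \cite[Lemma 7.1]{Cs2}, a simple Ulrich bundle with $\dim\Ext^1_S(\cE,\cE)\ge3$ yields arbitrarily large families of indecomposable Ulrich bundles. Hence these surfaces are Ulrich--wild.
\end{remark}

\end{document}
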